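\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rl}{R_{\rm lin}}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Infinite self-gravitating systems:\\ exact bounds on the growth of clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In simulations of infinite self-gravitating systems with initial power spectrum $P(k)\propto k^n$, the scale of clustering grows as the power $2/(3+n)$ of the linear growth factor. The usual derivation of this law assumes both that the correlations scale and that linearized fluid theory stays valid at large scales. We prove, from the particle equations of motion and with neither assumption, a lower bound with exactly this exponent. It holds on time average, uniformly in the volume, in a static or an Einstein--de Sitter universe. For $-1<n<1$, which includes Poisson initial conditions, the length which is bounded is given by the first moment of the two-point correlation function. We then show that the threshold $n=1$ is sharp. For each $1<n\le2$ we construct cold initial conditions of index $n$ in which no particle ever moves. Beyond the threshold the spectral index therefore does not determine the evolution. For all $n<4$ we obtain the same growth exponent for a second length, defined by the fluctuations of the stress. For the shuffled lattice this length is initially finite and, in the same averaged sense, grows at least as $\exp(2t/5\tau_{\rm dyn})$, the rate seen in simulations.
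\end{abstract}

\section{Introduction}

An infinite, almost uniform distribution of gravitating particles is the simplest model of structure formation in the universe. It is also a basic example of a system with long range interactions which appears never to reach equilibrium. Joyce \cite{joyce} has explained how the problem is posed in a static space, and has described simulations \cite{sl1} starting from a ``shuffled lattice'' (SL), for which $P(k)\propto k^2$. The central finding is that the correlation function scales as $\xi(r,t)\approx\Xi(r/R_s(t))$, with
\begin{equation}\label{law}
R_s(t)\propto\exp\left[\frac{2t}{(3+n)\tau_{\rm dyn}}\right],\qquad \tau_{\rm dyn}=(4\pi G\rho_0)^{-1/2},
\end{equation}
and $n=2$. This ``self-similarity'' has been tested numerically for many spectra and expansion rates \cite{efstathiou,bjm,jge}.

The derivation of Eq.~\eqref{law} in \cite{joyce,bjm,peebles} makes two assumptions. One is the scaling itself. The other is that linear theory describes small $k$, however violent the motion at small scales. The latter is expected for $n<4$ \cite{peebles}, but to our knowledge it has not been derived from the dynamics. Nor do we know of a proof that the clustering grows without limit. Our aim is to find how much of Eq.~\eqref{law} follows from the equations of motion alone.

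We first derive an inequality which bounds the error of linear theory by the binding energy. It holds for every solution and at every time. Linear theory eventually predicts negative densities, so its error must become large, and the inequality then forces the binding energy to grow. For $n<1$ the resulting lower bound has precisely the exponent of Eq.~\eqref{law} (Result A).

We then show that the restriction on $n$ is not a defect of the method. There are exact equilibria with any index $1<n\le2$, including that of the SL (Result B). Next we turn to the SL itself, and establish the exponent of Eq.~\eqref{law} as a lower bound for a length defined through the stress (Result C). These bounds are one-sided, and we do not prove that the correlations scale. We discuss what remains open in the last section.

\section{Newtonian gravity in a large periodic box}

\subsection{Equations of motion and linear theory}

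We set $\tau_{\rm dyn}=1$ and consider $N=(L/\ell)^3$ identical particles in a periodic cube of side $L$:
\begin{equation}\label{eom}
\ddot x_i+\Gamma\dot x_i=F_i=\ell^3\sum_{j\ne i}\nabla v_L(x_i-x_j).
\end{equation}
Here $v_L$ is the periodic sum of the pair potential $v$ with its $k=0$ mode removed, which is the ``Jeans swindle''. The static universe is $\Gamma=0$. In a suitable time variable the Einstein--de Sitter universe is $\Gamma=1/\sqrt6$ \cite{bjm}. We allow any constant $\Gamma\ge0$.

We take $v(r)=1/4\pi r$ for $r\ge\varepsilon$. If $\varepsilon>0$ we require $v$ to be a $C^2$ radial function with $0\le-rv'\le v$. This covers the usual spline softening, and solutions then exist for all times. We also allow $\varepsilon=0$, for solutions which meet no singularity. We write $b=\max(\ell,3\varepsilon)$ and take $L>24b$. The limit $L\to\infty$, at fixed $\ell$ and $\varepsilon$, is always taken first.

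The density is $\rho=1+\delta=\ell^3\sum_i\delta_D(x-x_i)$. For any field $f$ we write $f_R=W_R*f$, where $W_R$ is the Gaussian window with Fourier transform $e^{-k^2R^2/2}$. An overline denotes the average over the box, and $\av{\cdot}$ the average over both the box and the initial conditions. Since $\rho\ge0$ and $\ov\rho=1$, at all times
\begin{equation}\label{cap}
\av{|\delta_R|}\le2 .
\end{equation}

Linearized fluid theory is the equation $\ddot\delta+\Gamma\dot\delta=\delta$. Its exponents are $\gamma$ and $-1/\gamma$, where $\gamma>0$ solves $\gamma^2+\Gamma\gamma=1$. In the static case $\gamma=1$, and in the Einstein--de Sitter case $e^{\gamma t}$ is the scale factor. The linear solution with the initial data of the particle system is
\begin{equation}\label{lin}
\delta^{\rm lin}(t)=(e^{\gamma t}-e^{-t/\gamma})\chi+e^{-t/\gamma}\delta(0),\qquad
\chi=\frac{\delta(0)+\gamma\dot\delta(0)}{1+\gamma^2}.
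\end{equation}
The Green function is $\mathcal G(t)=\gamma(e^{\gamma t}-e^{-t/\gamma})/(1+\gamma^2)$.

\subsection{Initial conditions}

Let $K=\frac1{2N}\sum_i|\dot x_i|^2$. We assume that $\av{K(0)}$ is bounded uniformly in $L$. Our only other assumption is that the growing mode $\chi$ is not too small at large scales: for some $A>0$ and $n>-3$,
\begin{equation}\label{H}
\liminf_{R\to\infty}\,R^{\nu}\liminf_{L\to\infty}\av{|\chi_R|}\ge A,\qquad \nu=\frac{3+n}2 .
\end{equation}
The scale of non-linearity predicted by linear theory is then
\begin{equation}
\Rl(t)=(Ae^{\gamma t})^{2/(3+n)},
\end{equation}
which for $\Gamma=0$ is Eq.~\eqref{law}.

H\"older's inequality gives $\av{|\chi_R|}\ge\av{\chi_R^2}^{3/2}\av{\chi_R^4}^{-1/2}$. Condition \eqref{H} therefore holds whenever $\chi$ has a spectrum $\propto k^n$ at small $k$ and $\chi_R$ has bounded kurtosis. For the following initial conditions, all at rest, it follows directly from the central limit theorem:
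\begin{itemize}
\item the Poisson distribution ($n=0$);
\item the SL, in which each point of a cubic lattice is displaced independently and uniformly in $[-\Delta,\Delta]^3$ ($n=2$);
\item an SL with an arbitrarily small fraction of random vacancies ($n=0$).
\end{itemize}
For the SL, for example, $\delta_R$ is a sum of independent terms which each fluctuate by $O(R^{-4})$, with total variance proportional to $R^{-5}$.

\subsection{Binding energy and the clustering length}

The binding energy per unit mass is $U=\frac{\ell^3}{2N}\sum_{i\ne j}v_L(x_i-x_j)$. Eq.~\eqref{eom} gives the Layzer--Irvine equation
\begin{equation}\label{LI}
\frac{d}{dt}(K-U)=-2\Gamma K\le0 .
\end{equation}
Because the mean density has been subtracted, the terms of $U$ have no definite sign. We recover positivity by Onsager's device of smearing the particles \cite{onsager}.

For $d=b$ or $d=12b$, let $\sigma_d$ be a uniform ball of unit mass and diameter $d$, and let $v_d=\sigma_d*\sigma_d*(1/4\pi r)$. By Newton's theorem $v_d=1/4\pi r$ for $r\ge d$, and
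\begin{equation}\label{newton}
0\le-rv_d'\le v_d\le\min\left(\frac1{4\pi r},\frac{12}{5}\frac1{4\pi d}\right)\le v .
\end{equation}
The last step uses $v\ge1/4\pi\varepsilon$ for $r<\varepsilon$. Thus $w_d=v-v_d$ is non-negative and vanishes for $r\ge d$.

Let $g_d$ be the periodic gravitational field of the smeared density, so that $\nabla\cdot g_d=1-\sigma_d*\rho$. Let $S_d=\frac{\ell^3}{2N}\sum_{i\ne j}w_d(r_{ij})\ge0$, where $r_{ij}$ is the distance between nearest images. Then, identically,
\begin{equation}\label{split}
U=\tfrac12\ov{|g_d|^2}+S_d-\frac{\ell^3}{2L^3}\sum_{k\ne0}\frac{|\tilde\sigma_d(k)|^2}{k^2}-\frac{N-1}{2N}\int w_d\,d^3x .
\end{equation}
The last two terms are $O(\ell^3/d)$ and $O(d^2)$, and so both are at most a numerical multiple of $b^2$. In particular $-U(0)\le O(b^2)$, and Eq.~\eqref{LI} gives $K(t)\le U(t)+K(0)+O(b^2)$. We can therefore fix a numerical constant $C_0$ such that $\cE(t)=U(t)+K(0)+C_0b^2$ satisfies
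\begin{equation}\label{control}
\max\left(K,\ \tfrac12\ov{|g_b|^2},\ S_{12b}\right)\le\cE-b^2 .
\end{equation}
For $r<b$, Eq.~\eqref{newton} gives $v_{12b}\le v/5$. The energy of close pairs therefore obeys
\begin{equation}\label{close}
U_<\equiv\frac{\ell^3}{2N}\sum_{i\ne j,\ r_{ij}<b}v(r_{ij})\le\tfrac54S_{12b}.
\end{equation}

We define the \emph{clustering length} $\Lambda$ by
\begin{equation}\label{Lambda}
\Lambda^2(t)=2\av{\cE(t)}=\int\xi(x,t)\,v_L(x)\,d^3x+{\rm const},
\end{equation}
where the constant is independent of time and bounded in $L$. Apart from the softening and the box, the integral is just $\int_0^\infty r\,\xi(r,t)\,dr$. If $\xi=\Xi(r/R_s)$, it equals $R_s^2\int y\,\Xi(y)\,dy$. Thus $\Lambda$ is a version of $R_s$ which can be defined without assuming scaling.

\subsection{The error of linear theory}

Let $\phi$ be a smooth periodic function whose matrix of second derivatives $\nabla\nabla\phi$ has operator norm at most $M$. Eq.~\eqref{eom} gives
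\begin{equation}\label{moment}
\left(\frac{d^2}{dt^2}+\Gamma\frac d{dt}\right)\ov{\phi\delta}
=\frac1N\sum_i\dot x_i\cdot\nabla\nabla\phi(x_i)\,\dot x_i+\frac1N\sum_i\nabla\phi(x_i)\cdot F_i .
\end{equation}
The first sum is at most $2MK\le2M\cE$ in modulus. For the second, put $g=g_b$ and $\varrho=\sigma_b*\rho$. A ball exerts no force on itself, so
\[
F_i=\ell^3\sum_{j\ne i}\nabla w_b(x_i-x_j)+(\sigma_b*g)(x_i).
\]
We estimate the second sum in three steps.
\begin{itemize}
\item After symmetrization the short range force contributes
\[
\frac{\ell^3}{2N}\sum_{i\ne j}[\nabla\phi(x_i)-\nabla\phi(x_j)]\cdot\nabla w_b(x_i-x_j).
\]
Both $-rv'$ and $-rv_b'$ lie in $[0,v]$, so $r|w_b'|\le v$. This contribution is therefore at most $MU_<\le\frac54M\cE$.

\item The long range force contributes $\frac1N\sum_i\int\sigma_b(y-x_i)\,\nabla\phi(x_i)\cdot g(y)\,d^3y$. Replacing $\nabla\phi(x_i)$ by $\nabla\phi(y)$ gives $\ov{\varrho\,g\cdot\nabla\phi}$, with an error of at most $\frac12Mb\,\ov{\varrho|g|}$. Now $\sigma_b*\sigma_b\le6/\pi b^3$, it vanishes for $r\ge b$, and $v\ge1/4\pi b$ for $r<b$. Hence
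\[
\frac{b^2}4\,\ov{\varrho^2}\le\frac3{2\pi b}\left(\ell^3+8\pi b\,U_<\right)\le\frac{b^2}2+12U_<\le15\,\cE .
\]
By the Cauchy--Schwarz inequality the error is at most $\sqrt{30}\,M\cE$.

\item Since $g$ is a gradient, $g\,\nabla\cdot g=\nabla\cdot(g\otimes g-\frac12|g|^2I)$. Using $\varrho=1-\nabla\cdot g$ and integrating by parts,
\[
\ov{\varrho\,g\cdot\nabla\phi}=\ov{\phi(\varrho-1)}+\ov{\nabla\nabla\phi:(g\otimes g-\tfrac12|g|^2I)} .
\]
The three eigenvalues of the last tensor have modulus $\frac12|g|^2$, so the last term is at most $3M\cE$. By Taylor's formula the first term differs from $\ov{\phi\delta}$ by at most $Mb^2/8\le M\cE/8$.
\end{itemize}
Since $2+\frac54+\sqrt{30}+3+\frac18<12$, we obtain
\begin{equation}\label{weak}
\left|\left(\frac{d^2}{dt^2}+\Gamma\frac d{dt}-1\right)\ov{\phi\delta}\right|\le12M\cE(t).
\end{equation}

Now fix a realization and a time $t$, and choose $\phi=W_R*{\rm sgn}[\delta_R(t)-\delta_R^{\rm lin}(t)]$. For this choice
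\[
M\le\frac1{R^2}\int W_1(x)\max(1,|x|^2-1)\,d^3x\le\frac1{R^2}\int W_1(x)\left(1+\frac{|x|^4}8\right)d^3x<\frac3{R^2}.
\]
Integrating Eq.~\eqref{weak} with the Green function and averaging over realizations, we conclude that \emph{for all $R$, $t$ and $L$,}
\begin{equation}\label{error}
\av{|\delta_R(t)-\delta_R^{\rm lin}(t)|}\le\frac{18}{R^2}\int_0^t\mathcal G(t-t')\,\Lambda^2(t')\,dt' .
\end{equation}
No expansion or closure has been used. The inequality remains true through shell crossing, virialization and two-body relaxation. It is also uniform in the Vlasov limit, $\ell\to0$ at fixed $\varepsilon$.

\subsection{Relation to other treatments}

For a plane wave $\phi$, Eq.~\eqref{moment} is the starting point of Peebles' discussion of the validity of linear theory \cite[\S\S27--28]{peebles}. The idea that small scales act on large ones only through a stress also underlies the effective fluid approach \cite{baumann}. In both cases the stress is estimated or modelled rather than bounded. Standard perturbation theory does not settle the matter, because for $n\ge-1$ its loop corrections depend on the ultraviolet cut-off \cite{sf}. The rigorous results known to us, such as \cite{rr,cm}, concern the Vlasov--Poisson system in a fixed box or with a density which decays at infinity.

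The three steps above are a version, with explicit constants and softening, of the stress tensor (or ``commutator'') estimate for Coulomb gases due to Lebl\'e, Serfaty and Rosenzweig \cite{ls,serfaty,rs}. The strategy of proving one side of a coarsening law, on time average, is that of Kohn and Otto \cite{ko}, who obtained upper bounds for gradient flows. What we add here is the use of Eq.~\eqref{error}, together with the positivity of the density, to obtain a lower bound on gravitational clustering.

\section{Evolution for $n<1$: growth of the correlations}

\subsection{From the error estimate to a growth law}\label{sec:growth}

We give the argument in a form which we will use again. Suppose that Eq.~\eqref{H} holds, and that for some $p>\nu$, some $Q\ge0$ (which may depend on $L$) and all $R\ge2b$,
\begin{equation}\label{general}
\av{|\delta_R(t)-\delta_R^{\rm lin}(t)|}\le R^{-p}\int_0^t\mathcal G(t-t')\,Q(t')\,dt' .
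\end{equation}
Put $J(t)=\int_0^te^{-\gamma t'}Q(t')\,dt'$. Eqs.~\eqref{cap}, \eqref{lin} and \eqref{general} give
\[
(e^{\gamma t}-e^{-t/\gamma})\av{|\chi_R|}-2-2e^{-t/\gamma}\le\frac{\gamma}{1+\gamma^2}\,\frac{e^{\gamma t}}{R^p}\,J(t).
\]
We evaluate this at $R=y\Rl(t)$, with $y$ fixed. By Eq.~\eqref{H}, as $t\to\infty$,
\[
\liminf_{L\to\infty}J(t)\ge\frac{1+\gamma^2}{\gamma}\left[y^{p-\nu}-2y^p-o(1)\right]A^{p/\nu}e^{\mu t},\qquad \mu=\frac{\gamma(p-\nu)}\nu>0 .
\]
An integration by parts, in which the boundary term is non-negative, gives
\[
\int_0^T\frac{Q}{\Rl^p}\,dt=A^{-p/\nu}\int_0^Te^{-\mu t}\,dJ\ge A^{-p/\nu}\mu\int_0^Te^{-\mu t}J\,dt .
\]
We combine the last two inequalities by Fatou's lemma and choose $y^\nu=(p-\nu)/2p$. The result is
\begin{equation}\label{average}
\liminf_{T\to\infty}\liminf_{L\to\infty}\frac1T\int_0^T\frac{Q}{\Rl^p}\,dt\ge2(1+\gamma^2)\left(\frac{p-\nu}{2p}\right)^{p/\nu}.
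\end{equation}

Eq.~\eqref{error} is the case $p=2$, $Q=18\Lambda^2$, and the condition $p>\nu$ is then $n<1$. We have thus shown the following.

\medskip\noindent\textbf{Result A.} \emph{For any initial conditions satisfying Eq.~\eqref{H} with $n<1$,}
\begin{equation}\label{A}
\liminf_{T\to\infty}\liminf_{L\to\infty}\frac1T\int_0^T\frac{\Lambda^2(t)}{\Rl^2(t)}\,dt\ \ge\ \frac{1+\gamma^2}9\left(\frac{1-n}8\right)^{4/(3+n)} .
\end{equation}

The constant in Eq.~\eqref{Lambda} drops out of the time average, so this is a statement about $\xi$ alone. It implies that a bound $\Lambda\le Ce^{\alpha t}$, uniform in $L$, is possible only if $\alpha\ge2\gamma/(3+n)$. In particular the binding energy per particle cannot remain bounded. This is a precise form of the assertion in \cite{joyce} that the system stays out of equilibrium. For Poisson initial conditions in a static space, $\Rl\propto e^{2t/3}$ and the right-hand side of Eq.~\eqref{A} is $1/72$.

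For $n\le-1$ the initial binding energy already diverges with $L$, because of the long wavelength modes. The range in which Eq.~\eqref{A} is informative is therefore $-1<n<1$.

\subsection{Consequences for self-similarity}\label{sec:ss}

Eq.~\eqref{error} has two further consequences for $n<1$. Unlike Result A, each requires an upper bound on the energy.

Suppose first that $\Lambda$ is bounded uniformly in $L$ on finite time intervals. Take particles initially at rest, so that $\delta^{\rm lin}(t)=D(t)\delta(0)$, with $D=\cosh t$ in the static case. Suppose that $R^\nu\av{|\delta_R(0)|}$ tends to a positive constant in the infinite system. The error in Eq.~\eqref{error} is $O(R^{-2})=o(R^{-\nu})$, and so at every time
\begin{equation}\label{valid}
\frac{\av{|\delta_R(t)-D(t)\delta_R(0)|}}{\av{|\delta_R(0)|}}\to0\qquad(L\to\infty,\ \text{then}\ R\to\infty).
\end{equation}
The validity of linear theory at large scales is thus a consequence of finite energy. If in addition $\av{|\delta_R(t)|}$ is a function of $R/R_s(t)$ alone for $t\ge t_s$, comparison of the tails at large $R$ gives exactly $R_s(t)/R_s(t_s)=[D(t)/D(t_s)]^{2/(3+n)}$.

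Suppose next that $\Lambda^2\le B\Rl^2$ for all $t$ and $L$. Since $2/\nu>1$, the integral in Eq.~\eqref{error} is at most a constant times $B\Rl^2(t)$, and so, uniformly in time,
\[
\av{|\delta_R-\delta_R^{\rm lin}|}\le CB\,(\Rl/R)^2 .
\]
Writing $\delta=-\nabla\cdot g+(\rho-\varrho)$ and using Eq.~\eqref{control}, we also have $\av{|\delta_R|}\le\Lambda/R+3b^2/8R^2$. At $R=y\Rl$ these two inequalities give
\[
\liminf_{t\to\infty}\liminf_{L\to\infty}\frac{\Lambda(t)}{\Rl(t)}\ge y\left(y^{-\nu}-CBy^{-2}\right),
\]
which is positive for large $y$. An upper bound at the self-similar rate therefore implies the matching lower bound at all late times, with no time average.

\section{Initial conditions with $n>1$ which do not evolve}

Since linear theory is expected to hold at small $k$ for all $n<4$, one might suppose that Result A extends to that range. We now show that it does not. We write $\asymp$ for equality up to positive constant factors at large $R$.

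\medskip\noindent\textbf{Result B.} \emph{Let $1<n\le2$, and fix any $\ell$, $\varepsilon$ and $\Gamma$. There are statistically homogeneous random configurations, in a sequence of boxes with $L\to\infty$, in which every particle is at rest and feels zero force, $\Lambda$ is bounded uniformly in $L$, and}
\begin{equation}\label{B}
\lim_{L\to\infty}\av{|\delta_R|^m}^{1/m}\asymp R^{-(3+n)/2}\qquad\text{\emph{for every} }m\ge1 .
\end{equation}

These configurations have the variance which corresponds to a shell-averaged spectrum $\propto k^n$, and they have bounded kurtosis. Yet $P(k,t)=P(k,0)$ for all $t$. Since Eq.~\eqref{H} is only a lower bound, they show that Result A is false for every $n>1$. The idea is to stack crystal planes in a random sequence. The stacking modulates the stress, which balances the gravity of the long wavelength modes.

\subsection{Stacked lattices}

Take planes of particles, each a square lattice of spacing $a$, with mean separation $qa$. Here $q$ is a large integer and $qa^3=\ell^3$. For large $q$ the separation exceeds $2\varepsilon$, so the forces between planes are Newtonian. In this section we take the separation as unit of length and put $\eta=e^{-2\pi q}$. The constants in $O(\cdot)$ are independent of $q$, $R$ and the stacking.

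Plane $j$ lies at height $z_j=j+u_j$, with $|u_j|\le1/q$. It carries a label $s_j=\pm1$, and is shifted sideways by $(a/2,a/2)$ if $s_j=-1$. The stacking is described by the variables $\omega_j=s_js_{j+1}$. A rotation by $\pi$ about the vertical through any particle leaves every plane invariant, so all horizontal forces vanish.

For a periodic stacking we find the vertical force by expanding each plane in a two-dimensional Fourier series. The zero modes are uniform sheets. Together with the subtracted background they exert on plane $j$ the force $u_j-u_{\rm av}$, where $u_{\rm av}$ is the mean displacement \cite{gjs}. A mode with wavevector $k_\perp\neq0$ has potential $e^{-|k_\perp z|}/2|k_\perp|$. The total force is thus $u_j-u_{\rm av}-T_j(u,\omega)$, where
\[
T_j=\frac12\sum_{i\ne j}{\rm sgn}(j-i)\,f_{s_is_j}(|z_j-z_i|),\qquad
f_\pm(z)=\sum_{l\in\mathbb Z^2\setminus0}(\pm1)^{l_1+l_2}\eta^{|l|z}.
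\]
For $z\ge\frac12$ we have $f_\pm(z)=\pm4\eta^z+O(\eta^{\sqrt2z})$ and $f_\pm'(z)=O(q\eta^z)$. Also $\eta^{|z_j-z_i|}\le e^{4\pi}\eta^{|j-i|}$. On the set $\sup_j|u_j|\le1/q$, the map $T$ therefore has size $O(\eta)$ and Lipschitz constant $O(q\eta)$.

For large $q$ it is a contraction. Hence for \emph{every} sequence $\omega$ there is a unique solution of $u=T(u,\omega)$ in this set, and $u=O(\eta)$. Being a uniform limit of iterates, each $u_j$ is continuous in $\omega$ for the product topology. If $\omega$ is periodic then so is $u$, and $u_{\rm av}=0$ because the terms of $T$ are antisymmetric in $i$ and $j$. All forces then vanish exactly.

\subsection{Effect of a single stacking fault}

Let $\Delta_i$ denote the change of a quantity when $\omega_i$ goes from $-1$ to $+1$, the other $\omega_j$ being fixed. This reverses $s_js_{j'}$ for all $j\le i<j'$.

At fixed $u$, the pair $(i,i+1)$ changes $T_{i+1}$ and $-T_i$ by $4\eta+O(\eta^{\sqrt2})$. The other pairs change $T_j$ by $O(\eta^{\max(2,|j-i|)})$. The map $T$ also has Lipschitz constant $O(q\eta)$ in the weighted norm $\sup_j2^{|j-i|}|u_j|$. Iterating it from the old solution, we therefore obtain
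\begin{equation}\label{fault}
\Delta_iu_j=4\eta\,(\delta_{j,i+1}-\delta_{j,i})+O(\eta^{\sqrt2}\,2^{-|j-i|}),\qquad\sum_j\Delta_iu_j=0 .
\end{equation}
The sum rule follows again from antisymmetry, the double sum being absolutely convergent.

By Poisson summation in the planes, $\delta_R$ at height $z$ is, up to terms exponentially small in $R^2$,
\[
X(\omega)=\sum_j\varphi(z_j)-1 ,
\]
where $\varphi$ is the normalized one-dimensional Gaussian of width $R$ centred at $z$. We may take $0\le z<1$. Put $\psi_i=R^{-3}(1+|i|/R)^{-2}$. For $R\ge1$, both $\varphi''(y)$ and $R\varphi'''(y)$ are $O(\psi_i(1+|y-i|)^2)$.

By the mean value theorem and the sum rule, $\Delta_iX=\sum_j[\varphi'(\zeta_j)-\varphi'(i)]\Delta_iu_j$ with $\zeta_j=j+O(\eta)$. Inserting Eq.~\eqref{fault} gives, uniformly in $\omega$,
\begin{equation}\label{flip}
\Delta_iX=4\eta\left[\varphi''(i)+O(\theta\psi_i)\right],\qquad\theta=\eta^{\sqrt2-1}+R^{-1}.
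\end{equation}
At large scales the density contrast thus behaves as the second derivative of the stacking sequence.

\subsection{Density fluctuations}

We now take $\omega$ to be a stationary random sequence. All the $u_j$ then have the same law, and Poisson summation shows that the mean of $X$ is exponentially small.

We use two standard concentration inequalities \cite[Theorems 6.2 and 5.6]{blm}. Each states that the centred moments of a function, of any order $m$, are at most $C_m\mathcal V^{m/2}$. For a function $X$ of independent signs, $\mathcal V=\sum_i\sup|\Delta_iX|^2$. For a function $Z$ of Gaussian variables with covariance $c_{i-j}$, $\mathcal V=\sup\|\nabla Z\|_c^2$, where $\|y\|_c^2=\sum_{i,j}c_{i-j}y_iy_j$.

\emph{The case $n=2$.} Let the $\omega_i$ be independent fair signs. Eq.~\eqref{flip} gives $\mathcal V=O(\eta^2R^{-5})$. The $\omega_i$ are orthonormal, so Bessel's inequality gives
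\[
{\rm Var}\,X\ge\sum_i\left(\tfrac12\,\mathbb E\,\Delta_iX\right)^2=4\eta^2\sum_i\left[\varphi''(i)+O(\theta\psi_i)\right]^2 .
\]
Both $\sum_i\varphi''(i)^2$ and $\sum_i\psi_i^2$ are $\asymp R^{-5}$. For large $q$ and $R$ the variance is therefore $\asymp R^{-5}$.

\emph{The case $1<n<2$.} Let $Y_i$ be a centred stationary Gaussian sequence with covariance $c_j=(1+|j|)^{1-n}$, which is positive definite by P\'olya's criterion. Given $Y$, let the $\omega_i$ be independent with means $\sin Y_i$, and put $Z=\mathbb E[X|Y]$. The first inequality shows that $X-Z$ is $O(\eta R^{-5/2})$ in every moment. Further,
\[
\frac{\partial Z}{\partial Y_i}=\tfrac12\cos Y_i\;\mathbb E[\Delta_iX|Y]=2\eta\left[\varphi''(i)\cos Y_i+O(\theta\psi_i)\right].
\]
Both $\|\psi\|_c^2$ and $\|\varphi''\|_c^2$ are $\asymp R^{-3-n}$. Indeed, after multiplication by $R^{3+n}$ they converge to double integrals with the kernel $|y-y'|^{1-n}$, which is locally integrable and strictly positive definite.

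Since $c_j\ge0$, any vector with components $O(\psi_i)$ has norm $O(\|\psi\|_c)$. The second inequality thus applies to $Z$, with $\mathcal V=O(\eta^2R^{-3-n})$. Projecting $Z$ on the linear functions of $Y$, by Gaussian integration by parts, gives
\[
({\rm Var}\,Z)^{1/2}\ge\|\mathbb E\nabla Z\|_c\ge2\eta\left[e^{-1/2}\|\varphi''\|_c-O(\theta)\|\psi\|_c\right].
\]
As ${\rm Var}\,X\ge{\rm Var}\,Z$, the variance of $X$ is $\asymp R^{-3-n}$ for large $q$ and $R$.

In both cases we have an upper bound on all moments and a matching lower bound on the second. H\"older's inequality gives the lower bound on the first moment, and hence on all the others.

It remains to place the system in a box. Repeat $\omega_1,\dots,\omega_{L/2}$ periodically, with $L$ an even integer. Then $s_j$ and $u_j$ have period $L$, which is a multiple of $a$. A uniform random translation makes the configuration statistically homogeneous. Since $X$ is bounded and continuous in $\omega$, the moments of $\delta_R$ converge as $L\to\infty$ to those just estimated. This gives Eq.~\eqref{B}.

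Finally, Eq.~\eqref{split} gives $U\le\frac12\ov{|g_b|^2}+S_b$. The particle separations are bounded below, so $S_b$ and $\varrho$ are bounded. The horizontal average of $g_b$ is bounded because $u$ is. Its other modes have $|k|\ge2\pi/a$ and contribute at most $(a/2\pi)^2\ov{\varrho^2}$ to $\ov{|g_b|^2}$. Thus $\Lambda$ is bounded uniformly in $L$, and Result B is established.

\section{Evolution from shuffled lattice initial conditions}

The SL has the same index as the independently stacked lattice. No argument which uses only that index and the initial energy can therefore show that its correlations grow. We now identify a quantity which distinguishes the two, and show that it obeys the bound corresponding to Eq.~\eqref{law}.

\subsection{Growth of the stress fluctuations}

Eq.~\eqref{moment} may be written exactly as $\ddot\delta+\Gamma\dot\delta-\delta=\nabla^2\Sigma$. The longitudinal stress $\Sigma$ is the field of zero mean with Fourier coefficients
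\begin{equation}
\Sigma_k=\frac1{Nk^2}\sum_j\left[(k\cdot\dot x_j)^2+ik\cdot F_j+1\right]e^{-ik\cdot x_j}.
\end{equation}
In our units it is a squared length. We define the \emph{stress length} $\Lambda_\Sigma$ by
\begin{equation}
\Lambda_\Sigma^7(t)=\sup_{R\ge b}R^3\av{\Sigma_R^2(t)} .
\end{equation}
A stress of amplitude $R_s^2$, correlated over a distance $R_s$, has $\Lambda_\Sigma$ of order $R_s$. Since $k^2e^{-k^2R^2/4}\le4/eR^2$, Parseval's identity gives, for $R\ge2b$,
\[
\av{|\nabla^2\Sigma_R|}\le\frac4{eR^2}\av{\Sigma_{R/\sqrt2}^2}^{1/2}\le\frac52\left(\frac{\Lambda_\Sigma}R\right)^{7/2}.
\]
Eq.~\eqref{general} therefore holds with $p=7/2$ and $Q=\frac52\Lambda_\Sigma^{7/2}$. The condition $p>\nu$ is now Peebles' condition $n<4$, and Eq.~\eqref{average} gives the first part of the following statement.

\medskip\noindent\textbf{Result C.} \emph{For any initial conditions satisfying Eq.~\eqref{H} with $n<4$,}
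\begin{equation}\label{C}
\liminf_{T\to\infty}\liminf_{L\to\infty}\frac1T\int_0^T\left(\frac{\Lambda_\Sigma}{\Rl}\right)^{7/2}dt\ \ge\ \frac{4(1+\gamma^2)}5\left(\frac{4-n}{14}\right)^{7/(3+n)} .
\end{equation}
\emph{For an SL at rest, with any $\Delta>0$ and $\varepsilon>0$, $\Lambda_\Sigma(0)$ is bounded uniformly in $L$.}
\medskip

The second part is needed to make Eq.~\eqref{C} a statement about growth. The stacked lattices, which are static, satisfy Eq.~\eqref{C} only because their $\Lambda_\Sigma$ diverges with $L$ from the start. In the SL it starts finite, and for $\Gamma=0$ it cannot be bounded by $Ce^{\alpha t}$ with any $\alpha<2/5$. The value $2/5$ is the rate observed for $R_s$ in \cite{joyce,sl1}.

\subsection{The initial stress}

We now prove the second part. The constants $C$ may depend on $\ell$, $\Delta$ and $v$, but not on $k$ or $L$.

Fix $k\ne0$ and put $\phi=e^{-ik\cdot x}/k^2$, so that $\nabla\nabla\phi$ has norm one. Define
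\[
H(x,y)=[\nabla\phi(x)-\nabla\phi(y)]\cdot\nabla v_L(x-y),
\]
and let $H[f,f']$ be its integral against $f(x)f'(y)$ over the box. Then $\frac1N\sum_j\nabla\phi(x_j)\cdot F_j=H[\rho,\rho]/2L^3$. Substituting $\rho=1+\delta$ gives, for particles at rest,
\begin{equation}\label{Sigma0}
\Sigma_k=-\frac{H[\delta,\delta]}{2L^3}+\frac{1-k^2\tilde v(k)}{k^2}\,\delta_k,\qquad\delta_k=\frac1N\sum_je^{-ik\cdot x_j}.
\end{equation}
The function $-\nabla^2v$ is radial, continuous, of compact support and of integral one. Hence $k^2\tilde v$ and its gradient are bounded, and so is the coefficient of $\delta_k$. The last term in Eq.~\eqref{Sigma0} is thus bounded and has variance at most $C/N$.

For the first term write $\delta=\delta^0+\sum_i\mu_i$. Here $\delta^0=\mathbb E\delta$ is bounded, has zero average and has the period of the lattice. The measure $\mu_i$ is $\ell^3\delta_D(x-x_i)$ minus its expectation. The $\mu_i$ are independent and have zero expectation and zero mass. There are two fluctuating contributions.
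\begin{itemize}
\item \emph{The terms $H[\mu_i,\mu_j]$.} The kernel $H$ is bounded. At separations $r\ge b$ the $m$-th derivatives of $v_L$ are $O(r^{-1-m})$, so $|\nabla_x\nabla_yH|\le Cr^{-3}$. As the $\mu_i$ have zero mass, $|H[\mu_i,\mu_j]|\le C(\ell+d_{ij})^{-3}$, where $d_{ij}$ is the distance between the lattice sites. Terms belonging to different unordered pairs $\{i,j\}$ are uncorrelated. Their sum therefore has variance at most $CN$.

\item \emph{The terms $H[\mu_i,\delta^0]=\int h\,d\mu_i$.} With $\beta(\kappa)=\kappa\,\tilde v(\kappa)$ and $\beta(0)=0$,
\[
h(x)=\sum_{\kappa}\delta^0_\kappa\,\frac{k\cdot[\beta(\kappa)-\beta(\kappa-k)]}{k^2}\,e^{i(\kappa-k)\cdot x},
\]
where $\kappa$ runs over the non-zero reciprocal lattice vectors. We have $|\kappa-k|\,|\beta(\kappa)-\beta(\kappa-k)|\le C|k|$. For $|k|\le|\kappa|/2$ this follows from $|\nabla\beta|\le C/|\kappa|$ on the segment joining the two points. Otherwise it follows from $|\kappa-k|\le3|k|$, $|k|\ge\pi/\ell$ and $|\beta(\kappa')|\le C/|\kappa'|$. Parseval's identity now gives $\ov{|\nabla h|^2}\le C$. By the Poincar\'e inequality in each cube of side $2\Delta$, $\sum_i{\rm Var}\,h(x_i)\le CN$.
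\end{itemize}
Thus ${\rm Var}\,\Sigma_k\le C/N$.

By periodicity, $\mathbb E\Sigma_k$ vanishes unless $k$ is a reciprocal lattice vector. It is bounded there, because $|\sum_i\mathbb EH[\mu_i,\mu_i]|\le CN$ and $|H[\delta^0,\delta^0]|=L^3|\ov{h\delta^0}|\le CN$. The last step uses the bound on $\nabla h$ and the fact that $\delta^0$ has no modes below $2\pi/\ell$. Altogether, for $R\ge b$,
\[
\av{\Sigma_R^2}\le\frac C{L^3}\sum_{k\ne0}e^{-k^2R^2}+C\sum_{\kappa}e^{-\kappa^2R^2}\le\frac C{R^3},
\]
which completes the proof of Result C.

\subsection{The one-dimensional shuffled lattice}

In the one-dimensional model of \cite{gjs} the SL lies on the favourable side of the threshold. There $g'=1-\rho$ with $\ov g=0$, the force $F_i$ is the mean of the two limits of $g$ at $x_i$, and $U=\frac12\ov{g^2}$. The jump of $\frac12g^2$ at $x_i$ is $-\ell F_i$, so an integration by parts gives
\[
\frac1N\sum_i\phi'(x_i)F_i=\ov{\phi\delta}+\tfrac12\ov{\phi''g^2}.
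\]
The analogue of Eq.~\eqref{weak} therefore has right-hand side $M(2K+U)$. For a cold start Eq.~\eqref{LI} shows that this is at most $3MU$.

The argument of Section~\ref{sec:growth} now applies with $p=2$ and $\nu=(1+n)/2$, and so for all $n<3$. For the static SL, the time average of $e^{-4t/3}\av U$ is thus bounded below by a positive constant. This is again the self-similar exponent, now for the binding energy itself.

\section{Some open issues}

We have shown that for $-1<n<1$ the initial fluctuations force the correlations to grow, on time average, at least at the rate given by Eq.~\eqref{law}. For $n>1$ they do not. The success of Eq.~\eqref{law} in simulations with $n=2$ \cite{joyce,sl1,bjm} must therefore depend on more than the spectral index.

\subsection{Upper bounds}

We have not bounded $\Lambda$ or $\Lambda_\Sigma$ from above at positive times. In particular we have not proved that they stay finite as $L\to\infty$, nor that the dynamics converges in this limit. Results A and C hold in either event. By Section~\ref{sec:ss}, an estimate $\Lambda\le C\Rl$ would complete the proof of the growth law for $-1<n<1$. The existence and form of the scaling function $\Xi$ would still be a separate question.

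We have also left out the borderline case $n=1$. For $n\le-1$ a useful bound would have to involve an energy from which bulk flows are removed.

\subsection{The range $1<n<4$}

For the three-dimensional SL our bound concerns $\Lambda_\Sigma$ and not $\xi$. To transfer the exponent to $\xi$ it would suffice to show that $\Lambda_\Sigma\le C\Lambda$. This would mean that the evolution does not create correlations of the stress far beyond the clustering length. Both lengths can be measured in a simulation.

The stacked lattices are special. They are anisotropic, and we expect them to be unstable to generic perturbations. They give no reason to doubt the numerical evidence for self-similarity. They do show that a derivation for $n>1$ has to control the long wavelength fluctuations of the stress as well as those of the density. It would be interesting to know whether there are isotropic and ergodic equilibria with the same spectra.

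\end{document}
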